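\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\title{Single-Source Bottleneck Paths with $O(m\log\log\log n)$ Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a directed graph with $n$ vertices, $m$ edges and a capacity on each edge, the single-source \emph{bottleneck path} problem asks for a widest path from one source to each of the other vertices. For sparse graphs, the best published algorithm makes $O(m\sqrt{\log n})$ comparisons [Duan, Lyu, Wu and Xie 2018]. We show that $O(m\log\log\log n)$ comparisons suffice in expectation, which is within a factor $O(\log\log\log n)$ of the trivial lower bound. The algorithm is Las Vegas. The bound counts comparisons only: choosing them takes exponential time, so we do not improve the running time. Along the way we prove that any decision tree with $L$ leaves that compares $M$ numbers against sorted thresholds can be rebalanced to depth $O(M+\log L)$.
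\end{abstract}

\section{Introduction}

A \emph{bottleneck path}, or widest path, is a path whose weakest edge is as strong as possible. It is the route of largest bandwidth in a network, and it is the augmenting path chosen by the maximum-capacity rule of Edmonds and Karp~\cite{EK72}. The answer depends only on the order of the capacities, so the natural operation on them is comparison. This makes the problem one of the simplest for which we can ask how much of the sorted order a graph algorithm really has to learn. Reversing the order turns it into the minimax path problem, to which everything below also applies.

\subsection{Our Results}

We study the single-source bottleneck path problem (SSBP) in a directed graph with $n$ vertices and $m$ edges. Dijkstra's algorithm~\cite{Dij59} with a Fibonacci heap~\cite{FT87} solves it in $O(m+n\log n)$ time, and sorts the answers as it goes. Duan, Lyu, Wu and Xie~\cite{DLWX18} showed that this sorting can be avoided, by giving a randomized $O(m\sqrt{\log n})$-time algorithm. They asked whether SSBP is as easy as its single-destination version, for which the overhead over linear time is at most $\log^* n$. To our knowledge, no bound below $\min\{m\sqrt{\log n},\,m+n\log n\}$ has been published, even when only comparisons are counted.

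Our main result reduces the overhead in the number of comparisons from $\sqrt{\log n}$ to a triple logarithm.

\begin{theorem}\label{thm:main}
For every directed graph with $n$ vertices and $m$ edges and every source, there is a randomized decision tree that solves SSBP correctly on all real capacities and makes $O(m\log\log\log n)$ comparisons in expectation.
\end{theorem}

A directed path already requires $m-1$ comparisons. Theorem~\ref{thm:main} shows that no lower bound proved by counting comparisons can exceed linear by more than a factor $O(\log\log\log n)$. It falls short of answering the question of~\cite{DLWX18} in two ways. The overhead is larger than $\log^* n$, and the computation that selects the next comparison, although explicit, takes exponential time.

One step of the proof is a general statement about decision trees. A \emph{level query} about an unknown integer $\ell(x)$ asks whether $\ell(x)\ge t$, for a chosen integer $t$.

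\begin{theorem}\label{thm:rebalance}
Let $\mathcal T$ be a finite decision tree that asks level queries about $M$ unknown integers in $\{0,\dots,W\}$. Give each leaf $z$ a weight $p(z)>0$, with $\sum_z p(z)\le 1$. There is a deterministic decision tree that, on every input, identifies the leaf $z$ of $\mathcal T$ reached by that input using $O(M+\log(1/p(z)))$ level queries.
\end{theorem}

Thus an algorithm may ask any number of level queries, provided that the answers are predictable. Section~\ref{sec:intu} explains how we use this.

\subsection{Related Works}

In undirected graphs, SSBP reduces to the minimum spanning tree problem~\cite{Hu61} and so takes linear expected time~\cite{KKT95}. In directed graphs with a single destination, Gabow and Tarjan~\cite{GT88} obtained $O(m\log^* n)$ time. Chechik, Kaplan, Thorup, Zamir and Zwick~\cite{CKT16} improved this to $O(m\beta(m,n))$ expected time, where $\beta(m,n)=\min\{j\ge1:\log^{(j)}n\le m/n\}$; see Gorbachev~\cite{Gor26} for a recent account. With one destination, $O(m)$ comparisons are easy to achieve by binary search with median finding. That argument does not extend to many destinations, since each may have a different answer.

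The sorting barrier has since been broken for shortest paths, first in undirected graphs~\cite{DMSY23} and then in directed graphs~\cite{DMM25}. The directed algorithm of Duan, Mao, Shu and Yin~\cite{DMSY26} builds on~\cite{DLWX18} and runs in $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$ time. For undirected graphs, Gholami and Hajiaghayi~\cite{GH26} recently reached $O(m+n\log\log\log n)$ expected time, using the fact that a short route can be traversed in both directions.

Bounds on comparisons alone have a long history in this area. Koml\'os~\cite{Kom85} verified minimum spanning trees with linearly many comparisons years before linear time was achieved~\cite{DRT92}. Other examples are the bound of Goddard, Kenyon, King and Schulman for set maxima~\cite{GKKS93} and that of Pettie for all-pairs shortest paths~\cite{Pet02}.

We use several known ideas. Sorting a sample to obtain thresholds comes from~\cite{CKT16,DLWX18}, and letting a connected group of vertices share the cost of locating one value comes from~\cite{DLWX18}. Bounded searches from frontier vertices appear in~\cite{DMM25,DMSY26}. Choosing each query to split the remaining candidates is Fredman's method~\cite{Fre76}, recently developed by Chan and Zheng~\cite{CZ22}. Theorem~\ref{thm:rebalance} is a variant of this method in which the candidates are boxes, weighted multiplicatively as in~\cite{LW94}. Cutting off a search at all scales at once follows the restart strategy of Luby, Sinclair and Zuckerman~\cite{LSZ93}.

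\section{Preliminaries}

Logarithms are to base $2$. Inside $O(\cdot)$, an iterated logarithm or $\log^*$ that is undefined or smaller than $1$ is read as $1$. An \emph{interval} is a nonempty set of consecutive integers, written $[a,b]$. The input graph has no loops or parallel edges, so $m\le n^2$.

\subsection{Bottleneck Path Problems}\label{sec:problems}

The \emph{capacity} of a path is the least weight of an edge on it, or $+\infty$ if it has no edge.

\begin{definition}
In SSBP we are given a directed graph, real edge weights and a source $s$. For each vertex $v$ we must find the largest capacity $d(v)$ of a path from $s$ to $v$, with $d(v)=-\infty$ if there is no such path.
\end{definition}

The paths themselves cost $O(m)$ further comparisons. Call an edge $(u,v)$ tight if $\min\{d(u),w(u,v)\}=d(v)$. The tree built by Dijkstra's algorithm consists of tight edges, and every path of tight edges from $s$ is a bottleneck path. So it is enough to search the tight edges from $s$.

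Following~\cite{DLWX18}, we work with initial capacities in place of a source.

\begin{definition}
A \emph{network} $(G,w,h)$ consists of a directed graph $G=(V,E)$ in which every vertex has at most three incident edges, a weight $w(e)$ for each edge, and an initial capacity $h(v)$ for each vertex. Each of these values is $+\infty$, $-\infty$ or a \emph{key}. We know which key occupies each position, but not the order of the keys, and a key may occupy several positions. The \emph{solution} is
\[
 d(v)=\max\ \min\{h(u),w(e_1),\dots,w(e_j)\},
\]
where the maximum is over all vertices $u$ and all paths $e_1,\dots,e_j$ from $u$ to $v$, with $j\ge0$.
\end{definition}

We treat $h(v)$ as the weight of an \emph{initial arc} that enters $v$ from outside the graph. An \emph{arc} is an edge or an initial arc. We write $N$ for the number of vertices of a network and $M$ for its number of arcs, so $N\le M\le 5N/2$.

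Nondecreasing maps commute with $\min$ and $\max$, which gives the following rule:
\begin{equation}\label{eq:monotone}
\text{if $\varphi$ is nondecreasing, then the solution of $(G,\varphi\circ w,\varphi\circ h)$ is $\varphi\circ d$.}
\end{equation}
In particular, we may break ties between different keys by their indices.

An SSBP instance becomes a network in the standard way. Discard isolated vertices. Replace each vertex of degree $\delta\ge2$ by a directed cycle of $\delta$ edges of weight $+\infty$, and attach each incident edge to a different vertex of the cycle. Set $h=+\infty$ on the copies of $s$ and $h=-\infty$ elsewhere. This network has $2m$ vertices and $m$ keys, and every copy of $v$ has solution $d(v)$.

\subsection{Decision Trees and Levels}

We charge one unit for comparing two keys and nothing for other computation. A randomized decision tree is a distribution over finite decision trees, all of which must give the correct answer.

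Given keys $\theta_1<\dots<\theta_W$, called \emph{thresholds}, the \emph{level} $\ell(x)\in[0,W]$ of a value $x$ is the number of thresholds that are at most $x$. The level $\ell(e)$ of an arc is the level of its weight. A level query about an arc costs at most one comparison. We write
\[
 D(v)=\ell(d(v)),\qquad k=\lceil\log(W+1)\rceil+1 .
\]
By~\eqref{eq:monotone}, $D$ is the solution of the network whose weights are the levels of the arcs.

\section{Intuitions for SSBP}\label{sec:intu}

Sorting a random $1/\log n$ fraction of the keys costs $O(m)$ comparisons and leaves polylogarithmically many keys on each level. If we knew $D(v)$ for every $v$, the problem would break into very small ones. But even on a star, learning these levels costs $\Omega(\log n)$ comparisons per vertex. We need to break up the problem while learning much less.

Suppose we know that $D(v)\ge t$. Search forward from $v$ along edges of level at least $t$, and let $R$ be the set reached. An edge leaving $R$ is weaker than a known path to its tail. It therefore passes on exactly its own weight, whatever the values inside $R$ turn out to be. So we can remove $R$, solve the rest of the graph, and return to $R$ afterwards. We call this search a \emph{probe}. It is useful when $R$ is small, and the difficulty is to know when, and at which level, to probe.

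A short piece of advice would tell us. It gives each vertex $v$ an interval $I(v)$ containing $D(v)$, such that $v$ lies in a small connected component of the vertices whose levels are in $I(v)$. Suppose we sweep through the levels from the top, removing vertices as we go. Once the sweep has entered $I(v)$, a probe from $v$ at any level in $I(v)$ reaches a small set. A single interval takes $\Theta(\log n)$ bits to write down, but we show that all of them together can be written with $O(m\log^* n)$ bits.

We do not have the advice, so we keep every possible guess at it, each with a weight. The sweep is held up whenever some arc on its frontier might have the current level. If much of the weight predicts something about that arc that we have not checked, one query either confirms the prediction or refutes it for a constant fraction of the weight. Otherwise most of the weight recommends a probe. The recommendation may be wrong, so we abandon the probe after a random number of steps. The cutoff is chosen so that a correctly recommended probe removes one vertex in expectation, whatever its size, while any probe takes $O(\log\log n)$ steps in expectation.

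This asks about $\log\log n$ queries per edge, most of them in abandoned probes. However, once a probe finds that an edge is too weak, no probe asks about that edge again. So the answers that probes receive about an edge are a run of ``yes'' followed by at most one ``no''. They can be encoded with about $\log\log\log n$ bits per edge, and Theorem~\ref{thm:rebalance} turns this encoding into a bound on comparisons.

\section{Our Algorithm}

The algorithm reduces a network to networks with far fewer keys, by means of the following kind of partition.

\begin{definition}\label{def:peeling}
A \emph{peeling} of a network, with respect to given thresholds, is an ordered partition $R_1,\dots,R_r$ of $V$ with two properties.
\begin{enumerate}
\item Every edge $(u,v)$ with $u\in R_i$, $v\in R_j$ and $i<j$ has $\ell(u,v)<D(u)$.
\item Every piece $R_i$ with more than $k$ vertices comes with a level $\lambda_i$ such that $D(v)=\lambda_i$ for all $v\in R_i$.
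\end{enumerate}
\end{definition}

Most of the paper is devoted to the next lemma, which is proved in Section~\ref{sec:peel}.

\begin{lemma}\label{lem:peel}
A peeling can be found with $O(N\log\log\log W)$ level queries in expectation.
\end{lemma}

The main algorithm is shown in Figure~\ref{fig:main}. It takes an integer $q\ge16$, intended as a bound on the number of keys, and a number $j$ of rounds. For SSBP we call it with $q=\max\{m,16\}$ and $j=2$.

\begin{figure}[htbp]
\begin{algorithmic}[1]
\Function{Solve}{$(G,w,h),\,q,\,j$}
\If{$j=0$ or the network has more than $q$ keys}
  \State Sort the keys, compute $d$ without further comparisons, and return.
\EndIf
\State Sample each key independently with probability $1/\log q$.
\State Sort the sample to obtain thresholds $\theta_1<\dots<\theta_W$.
\State Find a peeling $R_1,\dots,R_r$. \Comment{Section~\ref{sec:peel}}
\For{$i\gets r,r-1,\dots,1$}
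  \State Build the network $(G_i,w_i,h_i)$ of the piece $R_i$.
  \State Compute $d$ on $R_i$ by \Call{Solve}{$(G_i,w_i,h_i),\,\lceil3\log^2q\rceil,\,j-1$}.
\EndFor
\EndFunction
\end{algorithmic}
\caption{Main Algorithm}\label{fig:main}
\end{figure}

The network of $R_i$ is built as follows.
\begin{itemize}
\item $G_i$ is the subgraph induced by $R_i$, with the same edge weights.
\item For $v\in R_i$, the value $h_i(v)$ is the maximum of $h(v)$ and of $\min\{d(u),w(u,v)\}$ over all edges $(u,v)$ with $u\notin R_i$.
\item If $|R_i|>k$, every key of level above $\lambda_i$ is then replaced by $+\infty$, and every key of level below $\lambda_i$ by $-\infty$.
\end{itemize}

\begin{lemma}\label{lem:reduce}
Once $d$ is known on $R_{i+1},\dots,R_r$, the network of $R_i$ can be built with $O(|R_i|)$ comparisons. Its solution equals $d$ on $R_i$.
\end{lemma}
\begin{proof}
Consider an edge $(u,v)$ entering $R_i$. If $u$ lies in a later piece, then $d(u)$ is known. If $u$ lies in an earlier piece, then $\ell(u,v)<D(u)$, so $w(u,v)<d(u)$ and the required minimum is $w(u,v)$. Thus each $h_i(v)$ takes $O(1)$ comparisons. The replacement step takes two level queries per arc.

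Before the replacement step, each $h_i(u)$ is attained by a path of the original network ending at $u$. So the new solution is at most $d$. Conversely, take an optimal path to $v\in R_i$ and let $u$ be the first vertex of its longest suffix inside $R_i$. Then $h_i(u)\ge d(v)$, and every edge of the suffix has weight at least $d(v)$. So the new solution is at least $d$.

The replacement step applies a nondecreasing map that fixes every value of level $\lambda_i$. All values of $d$ on $R_i$ have that level, so by~\eqref{eq:monotone} the solution does not change.
\end{proof}

Correctness of the main algorithm follows by induction on $j$.

\subsection{Number of Comparisons}

\begin{lemma}\label{lem:keys}
With probability at least $1-1/q$, the network of every piece has at most $3\log^2q$ keys.
\end{lemma}
\begin{proof}
Since $W\le q$, we have $k\le\log q+3$. A piece with at most $k$ vertices therefore has at most $5k/2\le3\log^2q$ keys. In a larger piece, all keys have the same level.

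The keys of one level are consecutive in sorted order, and at most one of them is sampled. If a level has more than $3\log^2q$ keys, then some $\lceil2\log^2q\rceil$ consecutive keys are all unsampled. This has probability at most $q(1-1/\log q)^{2\log^2q}\le1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_j(q)$ be the supremum, over networks with at most $q$ keys, of the expected number of comparisons per vertex made by \textsc{Solve} with parameters $q$ and $j$. A network has at most $5N/2$ keys, so $C_0(q)=O(\log q)$.

Let $j\ge1$ and $q'=\lceil3\log^2q\rceil$. The sample has size at most $q$ and expected size $O(N/\log q)$, so sorting it costs $O(N)$ in expectation. The peeling and the networks of the pieces cost $O(N\log\log\log q)$ by Lemmas~\ref{lem:peel} and~\ref{lem:reduce}. Pieces with more than $q'$ keys are solved by sorting, at a total cost of $O(N\log q)$. By Lemma~\ref{lem:keys}, this happens with probability at most $1/q$. Since the pieces are disjoint,
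\[
 C_j(q)\le O(\log\log\log q)+C_{j-1}(q').
\]
After two rounds the bound on the number of keys is $q''=O((\log\log q)^2)$. Hence
\[
 C_2(q)=O(\log\log\log q)+O(\log q'')=O(\log\log\log q).
\]
The network of Section~\ref{sec:problems} has $2m$ vertices and $m\le n^2$ keys, which gives the theorem.
\end{proof}

\subsection{Median Queries and Rebalancing}\label{sec:median}

Here we consider $M$ unknown integers $\ell(x)\in[0,W]$. For each $x$, let $[\lo(x),\hi(x)]$ be its \emph{range}, the set of values consistent with the answers received so far. Initially every range is $[0,W]$.

A \emph{box} $B$ assigns to each $x$ an interval $[a_B(x),b_B(x)]\subseteq[0,W]$, which we regard as a prediction for $\ell(x)$. We use the following terms.
\begin{itemize}
\item $B$ is \emph{alive} if each of its intervals meets the corresponding range.
\item The lower end of $B$ at $x$ is \emph{loose} if $a_B(x)>\lo(x)$. The upper end is loose if $b_B(x)<\hi(x)$.
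\item $B$ is \emph{settled} on $x$ if neither end is loose, that is, if its interval contains the range of $x$.
\end{itemize}
Given a positive multiplier $\mu(B)$, the \emph{weight} of $B$ is $\mu(B)2^{u(B)}$ if $B$ is alive, where $u(B)\le2M$ is its number of loose ends. Otherwise the weight is $0$. Queries only shrink ranges, so they never increase a weight. A box that contains the true input stays alive and has weight at least $\mu(B)$.

\begin{lemma}\label{lem:median}
Suppose that, in a finite family of boxes with positive total weight, those not settled on $x$ carry at least a fraction $\alpha>0$ of the total weight. Then there is a level query about $x$ after which, whatever the answer, the total weight is at most $1-\alpha/8$ times what it was.
\end{lemma}
\begin{proof}
One of the two ends at $x$ is loose in alive boxes that carry at least a fraction $\alpha/2$ of the weight. By symmetry, assume it is the upper end. Let $b$ be a weighted median of $b_B(x)$ over these boxes. Those with $b_B(x)\le b$ carry at least a fraction $\alpha/4$ of the total weight, and so do those with $b_B(x)\ge b$. Also $\lo(x)\le b<\hi(x)$.

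Ask whether $\ell(x)\ge b+1$. If the answer is yes, the boxes with $b_B(x)\le b$ are no longer alive. If it is no, then $\hi(x)$ becomes $b$. The boxes with $b_B(x)\ge b$ then lose a loose end, and with it at least half their weight. In both cases at least a fraction $\alpha/8$ of the total weight disappears.
\end{proof}

We call this a \emph{median query} on $x$.

\begin{proof}[Proof of Theorem~\ref{thm:rebalance}]
Discard the leaves of $\mathcal T$ that no input reaches. The inputs that reach a leaf $z$ form a box, to which we give the multiplier $p(z)$. The total weight is initially at most $4^M$.

Repeat the following. Walk down $\mathcal T$ from the root for as long as the current ranges determine the answers. If the walk reaches a leaf, output it. Otherwise it stops at a node that asks whether $\ell(x)\ge t$, with $\lo(x)<t\le\hi(x)$. A leaf outside the subtree of this node contradicts an answer determined by the ranges, so its box is not alive. A leaf inside the subtree has a box $B$ with $a_B(x)\ge t$ or $b_B(x)\le t-1$, so $B$ is not settled on $x$. Thus Lemma~\ref{lem:median} applies with $\alpha=1$, and we ask a median query on $x$.

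The box of the correct leaf $z$ always has weight at least $p(z)$. After $T$ queries we therefore have $p(z)\le4^M(7/8)^T$, so $T=O(M+\log(1/p(z)))$.
\end{proof}

\subsection{Peel}\label{sec:peel}

We now prove Lemma~\ref{lem:peel}. The unknown integers are the levels of the $M$ arcs. We allow every vector of levels in $[0,W]^M$, and $D$ denotes the solution of the network with these levels as weights. We first give a procedure that finds a peeling with too many queries, and then apply Theorem~\ref{thm:rebalance} to it.

\subsubsection{Guesses}

The advice described in Section~\ref{sec:intu} is provided by the following theorem, whose proof is in Appendix~\ref{app:intervals}.

\begin{theorem}\label{thm:intervals}
Let $U$ be an undirected multigraph on a set $V$ of $N$ vertices, with maximum degree at most three. There is a family $\mathcal F$ of at most $2^{O(N\log^*W)}$ maps from $V$ to intervals in $[0,W]$ with the following property. For every $D:V\to[0,W]$, some $I\in\mathcal F$ satisfies, for all $v\in V$:
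\begin{enumerate}
\item $D(v)\in I(v)$;
\item if $|I(v)|\ge2$, then the component of $v$ in the subgraph of $U$ induced by $\{u:D(u)\in I(v)\}$ has fewer than $k$ vertices.
\end{enumerate}
\end{theorem}

Take $U$ to be $G$ with its directions ignored. A \emph{guess} consists of a map $I\in\mathcal F$ and, for each arc with head $v$, one of at most three intervals: the levels below $I(v)$, the interval $I(v)$ itself, or the levels above $I(v)$. These intervals make the guess a box in the sense of Section~\ref{sec:median}. The set $\Omega$ of guesses satisfies
\[
 \log|\Omega|\le\log|\mathcal F|+M\log3=O(N\log^*W).
\]
Every guess starts with multiplier $1$.

For the analysis, fix a map $I^*\in\mathcal F$ that has the two properties for the actual $D$. The \emph{true guess} consists of $I^*$ together with the intervals that contain the actual levels of the arcs.

\subsubsection{Probes}

A vertex is \emph{present} until it is removed as part of a piece. An arc is \emph{released} when we know that it passes on its own weight. At the start, all vertices are present and exactly the initial arcs are released.

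A probe has a starting vertex $v$, a level $t$ and a \emph{cap} $c$ on its size. It is the first procedure in Figure~\ref{fig:peel}. Edges released by a probe stay released even if the probe is abandoned. Whenever there is a choice of edge or arc, we take the first in a fixed order. Hence a probe with cap $c$ removes a piece exactly when the same probe without a cap would collect at most $c$ vertices.

A \emph{random cap} is an integer $c\in[1,k]$ drawn independently of everything before it, with
\[
 \Pr[c\ge j]=1/j\qquad(1\le j\le k).
\]
Its expectation is the harmonic number $H_k=1+1/2+\dots+1/k$.

\subsubsection{The Peel Algorithm}

The full procedure is shown in Figure~\ref{fig:peel}. The answer to every query, including those asked inside probes, is used to update the ranges and hence the weights of the guesses.

\begin{figure}[htbp]
\begin{algorithmic}[1]
\Procedure{Probe}{$v,t,c$}
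\State $R\gets\{v\}$
\While{some unreleased edge $(u,u')$ has $u\in R$, with $u'$ present and not in $R$}
  \State Ask whether $\ell(u,u')\ge t$.
  \If{the answer is no}
     \State Release $(u,u')$.
  \ElsIf{$|R|=c$}
     \State Abandon the probe and return.
  \Else
     \State Add $u'$ to $R$.
  \EndIf
\EndWhile
\State Remove the vertices of $R$ and output $R$ as the next piece.
\EndProcedure
\Statex
\Procedure{Peel}{}
\For{$\lambda\gets W,W-1,\dots,0$}
  \While{some released arc $e$ has a present head $v$ and $\hi(e)=\lambda$}
     \If{$\lo(e)=\lambda$}
        \State \Call{Probe}{$v,\lambda,\infty$}, and record the level $\lambda$ with the piece. \Comment{exact step}
     \ElsIf{the guesses not settled on $e$ carry at least half of the total weight}
        \State Ask a median query on $e$. \Comment{median step}
     \Else
        \State Halve the multiplier of every guess that is settled on $e$. \Comment{random step}
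        \State Draw a random cap $c$ and call \Call{Probe}{$v,\lo(e),c$}.
     \EndIf
  \EndWhile
\EndFor
\EndProcedure
\end{algorithmic}
\caption{Peel Algorithm, before rebalancing}\label{fig:peel}
\end{figure}

\begin{lemma}\label{lem:invariants}
The following hold throughout \textsc{Peel}.
\begin{enumerate}
\item[(a)] Every released arc $e$ with head $v$ has $\ell(e)\le D(v)$. If $e$ is an edge with tail $u$, then also $\ell(e)<D(u)$.
\item[(b)] Every edge from a removed vertex to a present vertex is released.
\item[(c)] Every released arc with a present head has $\hi(e)\le\lambda$.
\item[(d)] Every present vertex $v$ has $D(v)\le\lambda$.
\item[(e)] Every vertex $u$ collected by a probe at level $t$ has $t\le D(u)\le\lambda$.
\end{enumerate}
If \textsc{Peel} terminates, its output is a peeling.
\end{lemma}
\begin{proof}
Statements (a), (b) and (c) hold at the start. Statement (d) follows from (b) and (c) at any time. Indeed, consider any path that begins with an initial arc and ends at a present vertex. The arc by which it first enters a present vertex is released, and so has level at most $\lambda$.

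A probe at level $t$ starts at the head of a released arc of level at least $t$, and it follows only edges of level at least $t$. Together with (a) and (d), this gives (e). If the probe releases an edge $(u,u')$, then $\ell(u,u')<t\le D(u)$, and hence $D(u')\ge\ell(u,u')$. The range of this edge now has $\hi(u,u')<t\le\lambda$. So (a) and (c) are preserved. A set is removed only when all edges from it to other present vertices are released, which preserves (b). The level $\lambda$ decreases only when no released arc with a present head has $\hi(e)=\lambda$, which preserves (c).

When the loop for $\lambda=0$ ends, no vertex is present, since otherwise its initial arc would keep the loop running. The first property of Definition~\ref{def:peeling} follows from (a) and (b). A piece from a random step has at most $k$ vertices, and a piece from an exact step has $D=\lambda$ throughout by (e). This is the second property.
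\end{proof}

Call a random step \emph{good} if the true guess is settled on its arc $e$. These are exactly the steps that halve the multiplier of the true guess.

\begin{lemma}\label{lem:good}
The expected number of good steps is at most $N$.
\end{lemma}
\begin{proof}
Consider a good step with arc $e$ and head $v$. The interval that the true guess assigns to $e$ contains the range $[\lo(e),\lambda]$. It is not the interval above $I^*(v)$, because $\ell(e)\le D(v)\in I^*(v)$ by Lemma~\ref{lem:invariants}(a). It is not the interval below $I^*(v)$, because it contains $\lambda$ and $\lambda\ge D(v)$ by Lemma~\ref{lem:invariants}(d). Therefore
\[
 [\lo(e),\lambda]\subseteq I^*(v).
\]
The step is not an exact step, so $\lo(e)<\lambda$ and $|I^*(v)|\ge2$.

Let $R$ be the set that the probe would collect without a cap. It contains $v$ and is connected in $U$. By Lemma~\ref{lem:invariants}(e), every $u\in R$ has $D(u)\in I^*(v)$. Theorem~\ref{thm:intervals} now gives $|R|<k$. So the probe removes $|R|$ vertices with probability $\Pr[c\ge|R|]=1/|R|$.

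Whether a step is good is determined before its cap is drawn. Conditioned on the past, a good step thus removes one vertex in expectation. At most $N$ vertices are removed in all, and summing over the steps proves the lemma.
\end{proof}

\begin{lemma}\label{lem:steps}
Let $T$ be the number of median and random steps, and let $Q$ be the number of queries asked inside probes. Then
\[
 \E[T]=O(N\log^*W)\qquad\text{and}\qquad\E[Q]\le3N+3H_k\,\E[T].
\]
At most $M$ of the queries asked inside probes are answered no. \textsc{Peel} terminates with probability $1$.
\end{lemma}
\begin{proof}
The total weight of the guesses starts at no more than $|\Omega|4^M$ and never increases. A median step multiplies it by at most $15/16$, by Lemma~\ref{lem:median} with $\alpha=1/2$. A random step multiplies it by at most $3/4$, since the settled guesses carry more than half of it.

After $g$ good steps, the true guess has weight at least $2^{-g}$. So at any time the counts so far satisfy $2^{-g}\le|\Omega|4^M(15/16)^T$, and hence
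\[
 T\le11\,(\log|\Omega|+2M+g).
\]
Lemma~\ref{lem:good} gives the bound on $\E[T]$. Every exact step removes a vertex, so there are at most $N$ of them, and the procedure terminates with probability $1$.

A probe asks about each edge at most once, and only about edges whose tails it has collected. The probes of exact steps collect disjoint sets, so together they ask at most $3N$ queries. A probe with cap $c$ asks at most $3c$ queries, and each cap has expectation $H_k$ given the past. This bounds $\E[Q]$. Finally, each answer no inside a probe releases an edge, and probes never ask about released edges.
\end{proof}

It remains to rebalance the procedure.

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Draw an infinite sequence of random caps in advance. Once it is fixed, every action of \textsc{Peel} is determined by the answers received. There are finitely many level vectors, so by Lemma~\ref{lem:steps}, with probability $1$ the procedure terminates on all of them. It is then a finite decision tree $\mathcal T$, from which we omit the branches that no input takes. Each leaf specifies a peeling that is valid for every input reaching it.

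Give each branch of $\mathcal T$ a probability. Both answers to a median query get $1/2$. For a query inside a probe, the answer no gets $1/(1+H_k)$ and the answer yes gets $H_k/(1+H_k)$. Let $p(z)$ be the product of these numbers along the path to the leaf $z$. Then $\sum_zp(z)\le1$.

Let $z$ be the leaf reached by the actual input. Its path has at most $T$ median queries. Inside probes it has at most $M$ answers no and at most $Q$ answers yes. Since $\log(1+1/H_k)\le2/H_k$,
\[
 \log\frac1{p(z)}\le T+M\log(1+H_k)+\frac{2Q}{H_k}.
\]
Taking expectations over the caps and using Lemma~\ref{lem:steps}, we obtain
\[
 \E\Big[\log\frac1{p(z)}\Big]\le7\,\E[T]+6N+M\log(1+H_k)=O(N\log^*W+N\log\log k).
\]

Instead of running \textsc{Peel} on the input, we run the decision tree that Theorem~\ref{thm:rebalance} provides for $\mathcal T$ and $p$. It identifies $z$, and with it the peeling, using $O(M+\log(1/p(z)))$ level queries. As $k=O(\log W)$, the expected number of queries is $O(N\log\log\log W)$.
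\end{proof}

\begin{remark}
Exponential time is spent in two places: maintaining the weights of all guesses in $\Omega$, and maintaining the weights of all leaves of $\mathcal T$. Neither requires a comparison between keys.
\end{remark}

\section{Discussion}

We have shown that SSBP in directed graphs can be solved with $O(m\log\log\log n)$ comparisons in expectation. In the proof of Lemma~\ref{lem:peel}, every term is $O(N\log^*W)$ except $M\log(1+H_k)$. That term pays for learning which of the probes passing over an edge is the first to find it too weak, information that the final answer does not need. Can it be avoided, giving $O(m\log^*n)$ or even $O(m)$ comparisons?

The question of Duan, Lyu, Wu and Xie about running time is not settled here. Our result shows that an obstacle to $O(m\log\log\log n)$ time would have to lie in the work of choosing comparisons, since few of them are needed. Can the weighted guesses be replaced by an efficient rule? And does a similar comparison bound hold for directed shortest paths, where a removed set cannot simply be left until last?

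\appendix

\section{Construction of the Intervals}\label{app:intervals}

This appendix proves Theorem~\ref{thm:intervals}. The argument is a count: the function $D$ is known throughout, and the aim is to describe suitable intervals with few bits. A \emph{cut point} for an edge $\{u,v\}$ is an integer $t$ with
\[
 \min\{D(u),D(v)\}<t\le\max\{D(u),D(v)\}.
\]
We first show that the graph can be cut into small or constant parts along edges whose cut points have a short joint description.

\begin{lemma}\label{lem:cut}
Let $U$ be a multigraph with $N$ vertices and maximum degree at most three. Let $D:V\to[0,W]$ and $k=\lceil\log(W+1)\rceil+1$. There is a set $F$ of edges, each with a cut point, such that $D$ is constant on every component of $U-F$ that has at least $k$ vertices. Given $U$ and $W$, a self-delimiting string of at most $8N$ bits describes $F$, its cut points, and the value of $D$ on each of these components.
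\end{lemma}
\begin{proof}
A \emph{dyadic interval} is an interval $[i2^j,(i+1)2^j-1]$ contained in $[0,2^{k-1}-1]$, for integers $i,j\ge0$. There are fewer than $2^k$ of them, and the largest contains $[0,W]$.

We form disjoint groups of vertices in stages $j=0,1,\dots,k-1$. In stage $j$, for each dyadic interval $J$ of length $2^j$, consider the subgraph induced by the vertices that are not yet grouped and have $D(v)\in J$. Each of its components with at least $k$ vertices becomes a \emph{group} with \emph{window} $J$.

The set $F$ contains two kinds of edges.
\begin{enumerate}
\item \emph{Edges that join a group to a vertex outside it.} Name the ends $u,v$ so that $u$ is grouped and $v$ is not grouped in an earlier stage than $u$. Let $J$ be the window of the group of $u$. Then $D(v)\notin J$, since otherwise $v$ would have joined that group. So $\min J$ or $\max J+1$ is a cut point.
\item \emph{Edges inside a group whose ends have values in different halves of its window.} The first element of the upper half is a cut point.
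\end{enumerate}

Consider a component of $U-F$. If its vertices are ungrouped, it has fewer than $k$ vertices, or they would have been grouped in the last stage. Suppose it lies in a group formed in stage $j\ge1$. Then all its values lie in one half of the window, and its vertices were still ungrouped after stage $j-1$. So again it has fewer than $k$ vertices. In the remaining case it is a group formed in stage $0$, and $D$ is constant on it with the value given by the window.

For the description, write one bit per vertex to say whether it is grouped, and one bit per edge to say whether it lies inside a group. These bits determine the groups, because groups are connected. Next write the window of each group with $k$ bits. There are at most $N/k$ groups, so this takes at most $N$ bits. Finally write three bits per edge. They say either that the edge is not in $F$, or which end's window supplies its cut point and which of the three possible points it is. There are at most $3N/2$ edges, so the total is at most $8N$ bits. The length of each part is determined by the parts before it.
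\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Fix $D$. We construct $I$ in rounds, while enlarging a set $F$ of edges with cut points.

In the first round, apply Lemma~\ref{lem:cut} to $U$ and $D$. Set $I(v)=\{D(v)\}$ on the components of $U-F$ with at least $k$ vertices. The other components are \emph{active}. Every component that is active later is contained in one of these, and so has fewer than $k$ vertices.

For an active component $P$, let $S(P)$ be the set of cut points of the edges of $F$ that have an end in $P$. Then $|S(P)|\le3|P|$. Splitting $[0,W]$ just before each point of $S(P)$ divides it into $|S(P)|+1$ intervals, which we call the \emph{cells} of $P$.

For $v\in P$, the cell containing $D(v)$ is a valid choice of $I(v)$. Indeed, every edge of $U$ that leaves $P$ belongs to $F$, and its cut point is in $S(P)$. The values of its two ends therefore lie in different cells. So the component of $v$ among the vertices with values in $I(v)$ stays inside $P$, and $|P|<k$.

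It remains to describe such cells cheaply. In each later round, treat every active component $P$ as follows. Number its cells $0,\dots,|S(P)|$ in increasing order, and let $D_P(v)$ be the number of the cell containing $D(v)$.
\begin{itemize}
\item If $|P|\le4$, write down $D_P(v)$ for each $v\in P$, using four bits per vertex, and let $I(v)$ be that cell.
\item Otherwise apply Lemma~\ref{lem:cut} to $P$ and $D_P$, with $|S(P)|$ in place of $W$. A cut point $i$ for $D_P$ corresponds to the $i$-th smallest element of $S(P)$, which is a cut point for the same edge under $D$. Add these edges and cut points to $F$. On each new component with more than $\lceil\log(|S(P)|+1)\rceil$ vertices, $D_P$ is constant and its value is part of the description; let $I(v)$ be the corresponding cell of $P$. The other new components are active in the next round.
\end{itemize}

An active component of size $s\ge5$ produces active components of size at most $\lceil\log(3s+1)\rceil<s$. So there are $O(\log^*W)$ rounds. The active components of a round are disjoint, so each round writes at most $8N$ bits. A decoder who knows only $U$ and $W$ can follow the rounds, recovering $F$, the cut points, the cells and finally $I$.

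Thus $I$ is determined by a string of $O(N\log^*W)$ bits. The family $\mathcal F$ of all maps $I$ obtained in this way, as $D$ varies, has the required size and property.
\end{proof}

\end{document}
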